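\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\0}{\mathbf{0}}

\title{A short proof of the strong law of large numbers\\
for a branching random walk among Bernoulli traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a binary branching random walk on $\Z^d$, $d\geq 2$, whose particles are killed on contact with a field of Bernoulli traps. \"Oz proved that the total mass obeys a strong law of large numbers on the event of survival, in almost every environment whose infinite trap-free cluster contains the origin. We give a short proof of this theorem. Its only non-elementary input is the classical survival asymptotics for a single walk, on which the original proof also relies. The ancestral lines that return to the origin at a sparse sequence of times form a Galton--Watson process in a varying environment, which produces the required growth with positive probability. A zero--one law, derived from the symmetry of the killed walk and translation invariance, shows that this growth occurs almost surely on survival.

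\medskip
\noindent\emph{Keywords:} Branching random walk, Bernoulli traps, hard killing, strong law of large numbers, zero--one law

\noindent\emph{2010 MSC:} 60J80, 60K37, 60F15, 60F20
\end{abstract}

\section{Introduction and main results}\label{section1}

We study the growth of a branching random walk (BRW) on $\Z^d$ in the presence of randomly placed traps. Sites are vacant independently with probability $p$, and all other sites are traps. In each unit of time, every particle jumps to a random neighbor, where it splits in two if the site is vacant and is killed otherwise. Without traps there would be $2^n$ particles at time $n$. When the origin belongs to an infinite cluster of vacant sites, the traps reduce the expected number of particles by a factor $\exp[-(k+o(1))n/(\log n)^{2/d}]$, with an explicit constant $k$. \"Oz \cite{O2025} proved that the actual number of particles has the same asymptotics, almost surely on the event of survival. The purpose of this paper is to give a short proof of his theorem.

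The difficulty lies in the lower bound. In \cite{O2025}, trap-free balls, called clearings, are constructed on two scales, and distances inside the infinite cluster are estimated. An analysis of many ancestral lines shows that a surviving population finds a clearing of the smaller scale. A bootstrap argument then carries it to a clearing of the larger scale, where its growth is controlled by second moment estimates for a BRW confined to a ball. A further argument turns the resulting weak law into a strong one.

We replace these steps by two observations. First, the loss per unit time over a period of length $m$ is about $k/(\log m)^{2/d}$, which varies slowly with $m$. To leading order it therefore costs nothing to demand that an ancestral line revisit the origin about once every $n/\log n$ steps. The lines that do so form a single-type branching process, and the crudest variance bound shows that it keeps pace with its mean with positive probability. Second, the probability of the required growth and the probability of survival are, respectively, a supersolution and a solution of the same nonlinear equation. One summation by parts shows that they agree as soon as the former is positive.

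\subsection{The model}\label{model}

The model is that of \cite{O2025}. We describe its two sources of randomness and then their interaction.

\medskip
\textbf{1. Branching random walk:} Attach to the vertices of the rooted binary tree, which represent particles, independent steps chosen uniformly from the $2d$ unit vectors of $\Z^d$. The root is born at time $0$ at a given site $x$. A particle born at time $n$ takes its step, and is replaced at time $n+1$ by two children at the site it has reached.

\medskip
\textbf{2. Bernoulli traps on $\Z^d$:} Let $\PP$, with expectation $\EE$, be the product measure on $\Omega=\{0,1\}^{\Z^d}$ under which each coordinate equals $0$ with probability $p$. The set of traps in the environment $\omega$ is $K=\{x:\omega(x)=1\}$. Throughout, $d\geq 2$ and $p_d<p<1$, where $p_d$ is the critical probability for site percolation. We write $\C$ for the almost surely unique infinite cluster of vacant sites and $\0$ for the origin.

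\medskip
\textbf{3. Branching random walk among Bernoulli traps:} Under the \emph{hard killing} rule, a particle that steps onto $K$ has no children. By convention, a process started on $K$ is empty from the outset. Let $P^\omega_x$ be the law of the process started at $x$ in the environment $\omega$, and let $P^\omega=P^\omega_{\0}$, with expectation $E^\omega$. Denote by $Z_n(y)$ the number of particles at $y$ at time $n$, and set
\[
N_n=\sum_{y}Z_n(y),\qquad S=\{N_n\geq 1\text{ for all }n\},\qquad
\widehat P^\omega=P^\omega(\,\cdot\mid S).
\]
As no particle has more than two children,
\begin{equation}\label{monotone}
2^{-n}N_n\ \text{ is nonincreasing in $n$ and is at most $1$.}
\end{equation}

Let $u_n=u_n(\omega)$ be the probability that a single simple symmetric random walk started at $\0$ avoids $K$ at the times $0,1,\ldots,n$. Put
\[
\phi(s)=\frac{s}{(\log s)^{2/d}}\quad(s>1),\qquad
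k=k(d,p)=\lambda_d\left[\frac{\omega_d\log(1/p)}{d}\right]^{2/d},
\]
where $\omega_d$ is the volume of the unit ball of $\mathbb{R}^d$ and $\lambda_d$ is the principal Dirichlet eigenvalue of $-\frac1{2d}\Delta$ in that ball. We use the following classical theorem, which is also the starting point of \cite{O2025}.

\begin{thma}[Single-particle survival asymptotics; Antal \cite{A1994}]
$\PP$-a.s.\ on $\{\0\in\C\}$,
\begin{equation}\label{antal}
u_n=\exp[-(k+o(1))\phi(n)],\qquad n\to\infty .
\end{equation}
\end{thma}

See also \cite{A1995}, and \cite[Theorem 1.5]{BK2001} for an almost sure statement covering more general potentials.\footnote{These two references work in continuous time. For a walk with jump rate one, the survival probability $\tilde u(t)$ is the average of $u_n$ over a Poisson variable $n$ of mean $t$. Since $u_n$ is nonincreasing, for each $\delta\in(0,1)$ there is $c>0$ such that $\tilde u((1+\delta)n)-e^{-cn}\leq u_n\leq 2\tilde u((1-\delta)n)$ for all large $n$. Thus the asymptotics for $\tilde u$ give \eqref{antal}.}

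\subsection{General framework and related models}\label{related}

The model is a BRW in an i.i.d.\ spatial random environment, in which the offspring law depends on the site and the motion does not. Recurrence and survival for such processes were studied by Comets and Popov \cite{CP2007} and by Gantert, M\"uller, Popov and Vachkovskaia \cite{GMPV2010}, among others. We review the work closest to the theorem, and then the sources of our methods.

\subsubsection{Branching among obstacles}
Engl\"ander \cite{E2008} obtained a quenched weak law for the mass of branching Brownian motion among Poissonian obstacles that slow down the branching. \"Oz strengthened it to a strong law in \cite{O2021}, and proved a weak law under soft killing in \cite{O2024}. On the lattice, Engl\"ander and Peres \cite{EP2017} found survival asymptotics for critical and subcritical branching among obstacles. More recently, Chen, Gu and Zhao \cite{CGZ2026} proved a Yaglom theorem in the critical case. They also showed that, under hard killing, survival on the infinite cluster has positive probability for every supercritical offspring law. We know of no earlier proof of Theorem~\ref{slln} below other than the one in \cite{O2025}.

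\subsubsection{Embedded branching processes}
Counting returns to the starting point by an embedded Galton--Watson process is a standard way to prove local survival; see for instance \cite{Z2011}. We let the time between returns grow, and use the classical $L^2$ criterion for branching processes in varying environments (see Fearn \cite{F1972}). The Cauchy--Schwarz bound on return probabilities in Proposition~\ref{mean} is also standard.

\subsubsection{Zero--one laws and uniqueness of steady states}
Proposition~\ref{zeroone} is a spatial counterpart of the zero--one law for inherited properties of Galton--Watson trees \cite[Section 5.1]{LP2016}. Its proof adapts a classical uniqueness argument for sublinear elliptic equations, in which each of two solutions is tested against the equation of the other; see Brezis and Oswald \cite{BO1986}. The role of integration by parts is played by the mass-transport principle \cite[Chapter 8]{LP2016}. In the continuum, the connection between steady states of the Fisher--KPP equation and local and global survival is studied by Maillard and Tough \cite{MT2025} and by Rossi and Tough \cite{RT2026}. All the statements we need from this subsection and the preceding one are proved below.

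\subsection{Main results}\label{results}

Both of the following theorems are due to \"Oz \cite{O2025}; our contribution is the proof. The first one ensures that $\widehat P^\omega$ is well defined, and the second is the main result.

\begin{theorem}[Survival probability]\label{survival}
Let $d\geq2$ and $p_d<p<1$. Then $0<P^\omega(S)<1$ holds $\PP$-a.s.\ on $\{\0\in\C\}$.
\end{theorem}

\begin{theorem}[Quenched strong law of large numbers]\label{slln}
Let $d\geq2$ and $p_d<p<1$. Then, $\PP$-a.s.\ on $\{\0\in\C\}$,
\[
\lim_{n\to\infty}(\log n)^{2/d}\left(\frac{\log N_n}{n}-\log 2\right)=-k(d,p)
\qquad\widehat P^\omega\text{-a.s.}
\]
\end{theorem}

\begin{remark}
Theorem A determines the mean of $N_n$, and the content of Theorem~\ref{slln} is that almost every surviving population follows this mean. The proof in \cite{O2025} uses Theorem A for both the upper and the lower bound, together with further percolation estimates. Ours uses Theorem A and no such estimates. Clearings do appear in the proof of Theorem A, but they need not be constructed again for the branching system.
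\end{remark}

\subsection{Further notation and outline}

We write $a_n\sim b_n$ if $a_n/b_n\to1$, and we set $\log 0=-\infty$. For $n\geq2$ let
\[
L_n=\frac{\log(2^{-n}N_n)}{\phi(n)}
=(\log n)^{2/d}\left(\frac{\log N_n}{n}-\log 2\right),
\qquad
G=\Big\{\liminf_{n\to\infty}L_n\geq-k\Big\}.
\]
Note that $G\subseteq S$. Let $\Omega_1$ be the set of environments in which $\0\in\C$ and \eqref{antal} holds. By Theorem A, it differs from $\{\0\in\C\}$ by a $\PP$-null set.

Section~\ref{section2} treats first moments and the embedded branching process. Section~\ref{section3} contains the proof of Theorem~\ref{survival} and the zero--one law. The upper and lower bounds of Theorem~\ref{slln} are deduced in Sections~\ref{section4} and~\ref{section5}.

\section{Preparations}\label{section2}

\subsection{The expected mass}

The transition kernel of the killed walk is
\[
Q(x,y)=\begin{cases}1/(2d)&\text{if $|x-y|=1$ and $x,y\notin K$,}\\
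0&\text{otherwise.}\end{cases}
\]
It is symmetric, and $u_n=\sum_yQ^n(\0,y)$ for $n\geq1$. We first show that the expected mass at the origin has the same asymptotics as the expected total mass.

\begin{proposition}[Expected mass]\label{mean}
Let $\omega\in\Omega_1$. Then $E^\omega[Z_n(\0)]>0$ for every even $n$, and
\begin{align}
E^\omega[N_n]&=2^n\exp[-(k+o(1))\phi(n)],\qquad n\to\infty,\label{total}\\
E^\omega[Z_n(\0)]&=2^n\exp[-(k+o(1))\phi(n)],\qquad n\to\infty,\ n\text{ even}.\label{local}
\end{align}
\end{proposition}

\begin{proof}
A particle at $x$ has on average $2Q(x,y)$ children at $y$. By induction, $E^\omega[Z_n(y)]=2^nQ^n(\0,y)$. Summing over $y$ gives $E^\omega[N_n]=2^nu_n$, which is \eqref{total}.

Let $n\geq2$ be even. The function $Q^{n/2}(\0,\cdot)$ is supported in $[-n/2,n/2]^d$, a set with $(n+1)^d$ sites. By symmetry of $Q$ and the Cauchy--Schwarz inequality,
\[
u_n\ \geq\ Q^n(\0,\0)=\sum_yQ^{n/2}(\0,y)^2\ \geq\ \frac{u_{n/2}^2}{(n+1)^d}.
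\]
The right-hand side is positive because $\0\in\C$. Since $2\phi(n/2)\sim\phi(n)$ and $\log n=o(\phi(n))$, \eqref{local} follows from \eqref{antal}.
\end{proof}

\subsection{An embedded branching process}

Define even integers $t_j$ and $m_j$ by $t_0=0$, $t_1=2$ and, for $j\geq1$,
\[
t_{j+1}=t_j+2\left\lceil \frac{t_j}{\log t_j}\right\rceil,\qquad m_j=t_j-t_{j-1}.
\]
Then $t_j\geq2j$ and $m_j\sim 2t_{j-1}/\log t_{j-1}$, so that
\begin{equation}\label{times}
m_j=o(t_j),\qquad t_{j-1}\sim t_j,\qquad \log m_j\sim\log t_j .
\end{equation}
As $\phi'(s)\sim(\log s)^{-2/d}$, the mean value theorem and \eqref{times} give
$\phi(t_j)-\phi(t_{j-1})\sim m_j(\log t_j)^{-2/d}\sim\phi(m_j)$.
Since $\phi(t_j)\to\infty$, we may sum these relations to obtain
\begin{equation}\label{additive}
\phi(m_1)+\cdots+\phi(m_j)\sim\phi(t_j).
\end{equation}

Let $Y_j$ be the number of particles at time $t_j$ whose ancestral line is at the origin at each of the times $t_0,t_1,\ldots,t_j$. Clearly $Y_j\leq N_{t_j}$.

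\begin{proposition}[Growth along returns to the origin]\label{embedded}
Let $\omega\in\Omega_1$. With positive $P^\omega$-probability,
\begin{equation}\label{growth}
Y_j=2^{t_j}\exp[-(k+o(1))\phi(t_j)],\qquad j\to\infty.
\end{equation}
\end{proposition}

\begin{proof}
We have $Y_0=1$. Given the process up to time $t_{j-1}$, the variable $Y_j$ is a sum of $Y_{j-1}$ independent copies of $Z_{m_j}(\0)$. Let $\mu_j>0$ and $\sigma_j^2$ be the mean and variance of $Z_{m_j}(\0)$. This variable takes values in $[0,2^{m_j}]$, so $\sigma_j^2\leq2^{m_j}\mu_j$. By \eqref{local} and \eqref{additive},
\begin{equation}\label{product}
M_j:=E^\omega[Y_j]=\mu_1\cdots\mu_j=2^{t_j}\exp[-(k+o(1))\phi(t_j)].
\end{equation}
The sequence $W_j=Y_j/M_j$ is a martingale with mean one, and
\[
E^\omega\big[(W_j-W_{j-1})^2\big]=\frac{M_{j-1}\,\sigma_j^2}{M_j^2}
\leq\frac{2^{m_j}}{M_j}=2^{-(1+o(1))t_j},
\]
because both $m_j$ and $\phi(t_j)$ are $o(t_j)$. The right-hand side is summable in $j$, as $t_j\geq2j$. Hence $W_j$ converges almost surely and in $L^2$ to a finite limit $W$ with $E^\omega[W]=1$. The event $\{W>0\}$ thus has positive probability, and on this event \eqref{growth} follows from \eqref{product}.
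\end{proof}

\section{Almost sure environment}\label{section3}

In this section we prove Theorem~\ref{survival}, and then identify the environments in which the strong law will hold.

\subsection{Survival probability}

\begin{proof}[Proof of Theorem~\ref{survival}]
If \eqref{growth} holds, then $N_{t_j}\geq Y_j>0$ for all large $j$, and the process survives. So $P^\omega(S)>0$ for $\omega\in\Omega_1$ by Proposition~\ref{embedded}.

Let $\mathbf e_1$ be the first coordinate vector. For $\PP$-a.e.\ $\omega$ there is an integer $\ell\geq1$ with $\ell\mathbf e_1\in K$. If all $2^\ell-1$ steps attached to generations $0,\ldots,\ell-1$ equal $\mathbf e_1$, then $N_\ell=0$. This has positive probability, so $P^\omega(S)<1$.
\end{proof}

\subsection{A zero--one law}

Call $g=g(\omega,x)$ a \emph{stationary field} if it is bounded and measurable and $g(\omega,x)=g(\omega(x+\cdot),\0)$ for all $\omega$ and $x$. We suppress $\omega$ and write $(Qg)(x)=\sum_yQ(x,y)g(y)$. Let $g$ and $h$ be stationary fields. For each unit vector $e$, shifting the environment by $e$ gives
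\[
\EE\big[g(\0)\,Q(\0,e)\,h(e)\big]=\EE\big[g(-e)\,Q(-e,\0)\,h(\0)\big].
\]
Summing over $e$ and using the symmetry of $Q$, we get
\begin{equation}\label{symmetry}
\EE\big[g(\0)\,(Qh)(\0)\big]=\EE\big[h(\0)\,(Qg)(\0)\big].
\end{equation}

\begin{proposition}[Zero--one law]\label{zeroone}
For $\PP$-a.e.\ $\omega$, either $P^\omega(G)=0$ or $P^\omega(G)=P^\omega(S)$.
\end{proposition}

\begin{proof}
Set $v(x)=P^\omega_x(G)$ and $w(x)=P^\omega_x(S)$. By the construction in Section~\ref{model}, these are stationary fields. They vanish on $K$ and satisfy $0\leq v\leq w\leq1$.

Suppose that the initial particle moves to a vacant site $y$. Then $N_n=N'_{n-1}+N''_{n-1}$ for $n\geq1$, where $N'$ and $N''$ are the masses of two independent processes with law $P^\omega_y$. The event $S$ occurs if and only if one of these two processes survives. The event $G$ occurs whenever it occurs for one of them, because $\phi(n-1)\sim\phi(n)\to\infty$. With $f(s)=1-(1-s)^2=s(2-s)$, we therefore have
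\begin{equation}\label{kpp}
w=Q\,f(w)\qquad\text{and}\qquad v\geq Q\,f(v)\qquad\text{on }\Z^d.
\end{equation}
(At a trap, all terms are zero.) We now evaluate every field at $\0$. By \eqref{kpp} and \eqref{symmetry},
\[
\EE\big[f(w)\,v\big]\ \geq\ \EE\big[f(w)\,Qf(v)\big]
=\EE\big[f(v)\,Qf(w)\big]=\EE\big[f(v)\,w\big].
\]
Since $f(v)w-f(w)v=vw(w-v)$, this says that $\EE[vw(w-v)]\leq0$. But $vw(w-v)\geq0$, so $vw(w-v)=0$ holds $\PP$-a.s. If $v>0$, then also $w>0$, and hence $v=w$.
\end{proof}

Let $\Omega_0$ be the set of $\omega\in\Omega_1$ for which the conclusion of Proposition~\ref{zeroone} holds. Then $\PP(\{\0\in\C\}\setminus\Omega_0)=0$. For the rest of the paper we fix $\omega\in\Omega_0$. Recall that $P^\omega(S)>0$ for such $\omega$.

\section{Proof of the upper bound}\label{section4}

By Markov's inequality, $P^\omega(N_n\geq n^2E^\omega[N_n])\leq n^{-2}$. By the Borel--Cantelli lemma, $P^\omega$-a.s.\ we have $N_n<n^2E^\omega[N_n]$ for all large $n$. Since $\log n=o(\phi(n))$, it follows from \eqref{total} that
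\[
\limsup_{n\to\infty}L_n\leq-k
\]
holds $P^\omega$-a.s., and hence $\widehat P^\omega$-a.s. \qed

\section{Proof of the lower bound}\label{section5}

Suppose that \eqref{growth} holds. Given $n$, choose $j$ with $t_{j-1}<n\leq t_j$. By \eqref{times}, $\phi(t_j)\sim\phi(n)$ as $n\to\infty$. The monotonicity \eqref{monotone} then gives
\[
2^{-n}N_n\ \geq\ 2^{-t_j}N_{t_j}\ \geq\ 2^{-t_j}Y_j=\exp[-(k+o(1))\phi(n)],
\]
so $G$ occurs. Thus $P^\omega(G)>0$ by Proposition~\ref{embedded}. As $\omega\in\Omega_0$, the zero--one law yields $P^\omega(G)=P^\omega(S)$. Since $G\subseteq S$, this means that $\widehat P^\omega(G)=1$, that is,
\[
\liminf_{n\to\infty}L_n\geq-k\qquad\widehat P^\omega\text{-a.s.}
\]
Together with Section~\ref{section4}, this proves Theorem~\ref{slln}. \qed

\end{document}
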